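\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\COST}{\mathsf{COST}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\HC}{\textsf{HC}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\sep}{\mathsf{sep}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\snk}{\mathsf{snk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

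\title{Hierarchical Clustering for Well-Clustered Graphs:\\ Optimal Dependence on the Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give two hierarchical clustering (\HC) algorithms for Dasgupta's cost function. Their guarantees depend only on $k$ and on $\lambda_{k+1}$, the $(k+1)$-st smallest eigenvalue of the normalised Laplacian. On any weighted graph with $m$ edges, the first has approximation ratio $O(1/\sqrt{\lambda_{k+1}})$ and runs in $2^{O(k)}\cdot\tO(m)$ time. The second has ratio $O(\sqrt{\log(2k)/\lambda_{k+1}})$ and runs in $k^{O(1)}\cdot\tO(m)$ time. Under the Small Set Expansion Hypothesis, the first ratio is optimal up to an absolute constant. The previous nearly-linear time algorithm, due to Laenen, Manghiuc and Sun, has ratio $O(2^{k(\gamma+1)}k^{23}/\lambda_{k+1}^{10})$, and requires $\lambda_k=O(k^{-12})$ and edge weights within a factor $O(n^\gamma)$ of each other. We need neither condition.
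\end{abstract}

\tableofcontents

\section{Introduction}

A hierarchical clustering (\HC) of a similarity graph splits the vertex set recursively until only singletons remain, and records the splits in a binary tree. The cost function of Dasgupta~\cite{Das16} turns the search for a good tree into an optimisation problem, which is hard to approximate on general graphs but becomes easier when the graph consists of a few clusters. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of the normalised Laplacian. Laenen, Manghiuc and Sun~\cite{LMS23} showed that, if $k$ is a constant, $\lambda_k=O(k^{-12})$, and the edge weights are within a factor $O(n^\gamma)$ of each other, then a tree of cost $O(2^{k(\gamma+1)}k^{23}/\lambda_{k+1}^{10})$ times the optimum can be found in nearly-linear time.\footnote{For an input graph with $n$ vertices and $m$ edges, $\tO(\cdot)$ hides a fixed power of $\log n$, and nearly-linear time means $\tO(m)$.}

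We remove the conditions on $\lambda_k$ and on the weights, and determine the right dependence on $\lambda_{k+1}$. For every weighted graph and every $k$, we obtain ratio $O(1/\sqrt{\lambda_{k+1}})$ in $2^{O(k)}\cdot\tO(m)$ time (Theorem~\ref{thm:main1}), and ratio $O(\sqrt{\log(2k)/\lambda_{k+1}})$ in $k^{O(1)}\cdot\tO(m)$ time (Theorem~\ref{thm:main2}). All hidden constants are absolute. As a consequence, for every fixed $\varepsilon>0$, a single $O(m^{1+\varepsilon})$-time algorithm achieves the second ratio for all $k$ at once (Corollary~\ref{cor:allk}). At $k=n-1$ this is $O(\sqrt{\log n})$, the best ratio known for general graphs.

Both algorithms build the tree from the top by balanced cuts, and neither tries to recover the clusters. They first compute a low-dimensional space of functions that approximates every function of small energy. At each node of the tree, one flow computation then either leads to a good cut, or produces a low-dimensional description of almost all of an unknown good cut. The algorithms differ in how they use this description:
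\begin{itemize}
\item The first takes the space to be an approximate eigenspace. It enumerates $2^{O(k)}$ candidate cuts and repairs each of them by a flow.
\item The second takes the space of functions that are constant on the parts of a partition with $O(k)$ parts. We show that this loses only a factor $O(\log k)$ against the eigenspace, and replace the enumeration by a chaining argument over the parts.
\end{itemize}

We complement the algorithms with a lower bound. Under the Small Set Expansion Hypothesis, the ratio $O(1/\sqrt{\lambda_{k+1}})$ is optimal in polynomial time for every fixed $k$ (Theorem~\ref{thm:hard}). We do not know whether the factor $\sqrt{\log k}$ in the second ratio is optimal, or whether that ratio can be achieved in $\tO(m)$ time for all $k$. Our results are theoretical, and we have not optimised the constants.

\section{Related Work}

Dasgupta~\cite{Das16} analysed the recursive sparsest cut algorithm. Charikar and Chatziafratis~\cite{CC17} sharpened the analysis, obtaining ratio $O(\sqrt{\log n})$ through the algorithm of Arora, Rao and Vazirani~\cite{ARV09}; see \cite{ACL22} for the version with balanced cuts. They also ruled out every constant ratio under the Small Set Expansion Hypothesis. The cuts needed can be found in $O(m^{1+\varepsilon})$ time~\cite{She09,CKL22,Kol23,KS26}.

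For structured inputs, Cohen-Addad et al.~\cite{CKM17} treated hierarchical stochastic block models. Manghiuc and Sun~\cite{MS21} gave ratio $O(1/\Phi^4)$ for graphs of conductance $\Phi$, and ratio $O(k^{22}/\lambda_{k+1}^{10})$ in polynomial time when $\lambda_k=O(k^{-12})$. The latter result relies on the decomposition of Oveis Gharan and Trevisan~\cite{OGT14}, which Sun, Zhang and Zhou~\cite{SZZ26} recently showed how to compute in $\tO(mk^2)$ time, with the same polynomial losses in $k$. Kapralov et al.~\cite{KKL22} estimate the optimal cost of a regular clusterable graph within a factor $O(\sqrt{\log k})$ in sublinear time, given a few labelled vertices.

Higher eigenvalues have also been used to find a single sparse cut. Spectral partitioning approximates conductance within $O(k/\sqrt{\lambda_k})$~\cite{KLL13}. If $\lambda_k$ is a large multiple of the conductance, then subspace enumeration~\cite{ABS15} followed by flow-based improvement~\cite{AL08} gives a constant ratio in $2^{O(k)}n^{O(1)}$ time; see \cite{GS13}. Oveis Gharan and Trevisan~\cite{OGT13} obtain ratio $O(\sqrt{\log k})$ if $\lambda_k$ exceeds the conductance by a factor of order $\log^{2.5}k$, by covering most of an SDP solution with few balls. Our two algorithms build on these last two ideas. They do not apply directly, because Dasgupta's cost counts vertices while the spectrum weights them by degree, and because induced subgraphs do not inherit a bound on $\lambda_{k+1}$.

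\section{Preliminaries}

Section~\ref{sec:notation} fixes the notation, Section~\ref{sec:hc} defines the objective, and Section~\ref{sec:tools} states the known algorithms that we use.

\subsection{Notation}\label{sec:notation}

Let $G=(V,E,w)$ be an undirected graph with $n$ vertices, $m$ edges, positive weights, and no loops or isolated vertices. We write $d_v$ for the weighted degree of $v$, $\vol(S)=\sum_{v\in S}d_v$, and $w(S,S')$ for the weight of the edges between disjoint sets $S$ and $S'$. Degrees and volumes refer to the whole graph, even when we work in an induced subgraph $G[U]$. We put $m_U=|U|+|E(G[U])|$. A cut $(S,U\setminus S)$ is \emph{$b$-balanced} if both sides have at least $b|U|$ vertices, and $f_S:U\to\{\pm1\}$ is the function that equals $1$ exactly on $S$.

The normalised Laplacian $\mathcal L=I-D^{-1/2}AD^{-1/2}$ has eigenvalues $0=\lambda_1\le\dots\le\lambda_n\le 2$. Its trace is $n$, so $\lambda_n\ge1$. For $F:V\to\R^q$ define
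\[
\|F\|_D^2=\sum_{v\in V}d_v\|F(v)\|^2,\qquad \En(F)=\sum_{\{u,v\}\in E}w_{uv}\|F(u)-F(v)\|^2 .
\]
The operator $I-D^{-1}A$ is self-adjoint for $\|\cdot\|_D$, has quadratic form $\En$, and has the same eigenvalues as $\mathcal L$. For a subspace $W\subseteq\R^V$, let $\err_W(F)$ be the minimum of $\|F-F'\|_D^2$ over all $F'$ whose coordinates lie in $W$. If $W$ consists of the functions that are constant on each part of a partition $\Cc$, we write $\err_\Cc(F)$; this is the degree-weighted $k$-means cost of $\Cc$.

Running times count operations on real numbers, and $\log$ is to base $2$. High probability means probability $1-n^{-c}$ for any desired constant $c$. Throughout, $\delta=10^{-20}$, and $b>0$ is a sufficiently small absolute constant.

\subsection{Hierarchical Clustering}\label{sec:hc}

An \HC\ tree $\tree$ of $G$ is a rooted binary tree with leaf set $V$, and we identify each node with the set of leaves below it. Writing $u\vee v$ for the lowest common ancestor of $u$ and $v$, Dasgupta's cost is
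\[
\COST_G(\tree)=\sum_{\{u,v\}\in E}w_{uv}\,|u\vee v|=\sum_{U}|U|\cdot w(S_U,U\setminus S_U).
\]
The last sum is over the internal nodes $U$, and $S_U$ is a child of $U$. The minimum cost is $\OPT_G$, and $\tree$ is \emph{$\alpha$-approximate} if its cost is at most $\alpha\cdot\OPT_G$.

\subsection{Flows and Balanced Cuts}\label{sec:tools}

In this subsection all non-zero weights and capacities are within a factor $n^{O(1)}$ of each other. The first lemma is Peng's approximate maximum flow algorithm, run on $G[U]$ with an added source and sink. The entry $M(u,v)$ is the flow that enters at $u$ and leaves at $v$ in a path decomposition, which is computed with dynamic trees.

\begin{lemma}[\cite{Pen16,ST83}]\label{lem:flow}
Given $U\subseteq V$ and $\src,\snk:U\to\R_{\ge0}$, one can compute in $\tO(m_U)$ time, with high probability, a set $R\subseteq U$ and a non-negative $U\times U$ matrix $M$, with $O(m_U)$ non-zero entries of total value $|M|$, such that:
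\begin{itemize}
\item[(F1)] row $u$ sums to at most $\src(u)$, and column $v$ sums to at most $\snk(v)$;
\item[(F2)] for every $S\subseteq U$, the entries $M(u,v)$ with $f_S(u)\ne f_S(v)$ sum to at most $w(S,U\setminus S)$;
\item[(F3)] $\src(U\setminus R)+w(R,U\setminus R)+\snk(R)\le(1+\delta)|M|$.
\end{itemize}
\end{lemma}

\begin{lemma}[\cite{OSV12}]\label{lem:osv}
There is an absolute constant $b_1>0$ with the following property. Let $H$ be a connected unweighted graph and $|V(H)|^{-2}\le\gamma<1$. Suppose $H$ has a cut of conductance less than $\gamma$ whose sides both have volume at least $\vol(H)/40$. Then one can find in nearly-linear time, with high probability, a cut with $O(\sqrt\gamma)\cdot\vol(H)$ edges whose sides both have volume at least $b_1\vol(H)$.
\end{lemma}

\begin{lemma}\label{lem:general}
With high probability, one can find an $\Omega(1)$-balanced cut whose weight is at most $\alpha$ times the minimum weight of a $1/10$-balanced cut,
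\begin{itemize}
\item[(a)] with $\alpha=\log^{O(1)}n$ in $\tO(m)$ time, by the cut-matching game with approximate flows \cite{KRV09,RST14,Pen16};
\item[(b)] with $\alpha=O(\sqrt{(\log n)/\varepsilon})$ in $O(m^{1+\varepsilon})$ time, for any fixed $\varepsilon\in(0,1)$ \cite{She09,CKL22,Kol23}.
\end{itemize}
\end{lemma}

\section{Hierarchical Clustering for Well-Clustered Graphs: Previous Approach}

The algorithm of \cite{LMS23} runs spectral clustering, divides each cluster into buckets of vertices whose degrees agree within a factor $2^{k(\gamma+1)}$, and builds an arbitrary balanced tree on each bucket. It then joins these trees by exact sparsest cuts of the contracted graph. The analysis compares the result with the tree of \cite{MS21}, which is built from a decomposition of $G$ into expanders.

Each ingredient has a price. The bucket width gives the exponential factor, and the decomposition gives the condition on $\lambda_k$ and the powers of $k$ and $1/\lambda_{k+1}$. Moreover, splitting a cluster without looking at its edges can lose a factor $\Omega(1/\lambda_{k+1})$. This already happens for $k=1$, on $1/\lambda$ equal cliques superimposed with a complete graph that carries a $\lambda$ fraction of every degree. We therefore use neither buckets nor a decomposition. Table~\ref{tab:compare} compares the results.

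\begin{table}[h]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Reference & Conditions & Ratio & Time\\
\midrule
\cite{MS21} & $\lambda_k=O(k^{-12})$, weight ratio $n^{O(1)}$ & $O(k^{22}/\lambda_{k+1}^{10})$ & polynomial\\
\cite{LMS23} & $\lambda_k=O(k^{-12})$, weight ratio $O(n^\gamma)$ & $O(2^{k(\gamma+1)}k^{23}/\lambda_{k+1}^{10})$ & $\tO(m)$ for fixed $k$\\
Theorem~\ref{thm:main1} & none & $O(1/\sqrt{\lambda_{k+1}})$ & $2^{O(k)}\cdot\tO(m)$\\
Theorem~\ref{thm:main2} & none & $O(\sqrt{\log(2k)/\lambda_{k+1}})$ & $k^{O(1)}\cdot\tO(m)$\\
\bottomrule
\end{tabular}
\caption{Approximation guarantees in terms of $\lambda_{k+1}$.}\label{tab:compare}
\end{table}

A second theorem of \cite{LMS23} gives a constant ratio for polylogarithmic $k$, assuming that the clusters are expanders with almost equal degrees and outer conductance at most $k^{-4}$. Our results do not imply that theorem.

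\section{Algorithms}

This section has one subsection for each algorithm. We show in Appendix~\ref{app:assume} that the following can be assumed without loss of generality.
\begin{itemize}
\item[(A1)] $G$ is connected, $w_{\max}/w_{\min}\le 2n^3$, and $\lambda_2\ge 1/(2n^3)$.
\item[(A2)] The algorithm is given $\lambda\le\min\{1,\lambda_{k+1}\}$ with $1/\lambda\le\log^{O(1)}n$, and it suffices to prove the bounds with $\lambda$ in place of $\lambda_{k+1}$.
\end{itemize}

\subsection{The First Algorithm}

\begin{theorem}\label{thm:main1}
There is a randomised algorithm that, given any weighted graph $G$ and $1\le k<n$, runs in $2^{O(k)}\cdot\tO(m)$ time and with high probability returns an \HC\ tree $\tree$ with
\[
\COST_G(\tree)=O\big(1/\sqrt{\lambda_{k+1}}\big)\cdot\OPT_G .
\]
\end{theorem}

In particular, if $\lambda_{k+1}=\Omega(1)$ and $k=O(\log\log n)$, the running time is nearly linear and the ratio is a constant that does not depend on $k$.

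\subsubsection{Overview of the Algorithm}

The algorithm starts by computing an approximate eigenspace.

\begin{lemma}\label{lem:subspace}
In $\tO(mk/\lambda)$ time one can compute a subspace $W\subseteq\R^V$, spanned by the constant function and $k$ further functions, that satisfies the following with probability at least $0.9$. For every $f\in\R^V$ there is $g\in W$ with
\[
\|f-g\|_D^2\le 6\,\En(f)/\lambda\qquad\text{and}\qquad\En(g)\le3\,\En(f).
\]
\end{lemma}

Given a subspace $W$, a parameter $\theta\in[0,1]$ and a set $U$ with $|U|\ge2$, define
\begin{equation}\label{eq:sep}
\sep(U)=\min_{S,\,g}\Big\{w(S,U\setminus S)+\theta\sum_{v\in U}d_v\big(f_S(v)-g(v)\big)^2\Big\},
\end{equation}
where $S$ ranges over the $1/10$-balanced cuts of $U$ and $g$ ranges over $W$. Thus we compete only with cuts that are close to $W$. The next lemma shows that this suffices, so we never need to control the spectrum of $G[U]$.

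\begin{lemma}\label{lem:recursion}
There is a map $F^*$ from $V$ to a Euclidean space, depending only on $G$, such that $\En(F^*)\le4\,\OPT_G$ and the following holds for all $W$ and $\theta$. If every internal node $U$ of $\tree$ is split by a $b$-balanced cut of weight at most $\alpha\cdot\sep(U)$, then
\[
\COST_G(\tree)=O(\alpha)\cdot\big(\OPT_G+\theta\cdot\err_W(F^*)\big).
\]
\end{lemma}

It remains to split one node $U$. In the following lemmas, $(S,g)$ is a minimiser of \eqref{eq:sep}, unknown to the algorithm, and $B$ is a given number with $\sep(U)\le B$ and $w_{\min}\le B\le4\vol(V)$. The penalty in \eqref{eq:sep} says little about vertices of small degree. We deal with them by sending an equal amount of flow from every vertex to sinks whose capacities are proportional to the degrees. If most of the flow is routed, each vertex can borrow the value of $g$ from its destination. If not, the minimum cut is either balanced already, or leaves a region of small volume in which a Cheeger-type cut is cheap.

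\begin{lemma}\label{lem:dichotomy}
Let $\theta\ge n^{-O(1)}$. In $\tO(m_U/\theta)$ time and with probability at least $1/3$, one can compute one of the following:
\begin{itemize}
\item[(i)] a $b$-balanced cut of $U$ of weight $O(B/\sqrt\theta)$;
\item[(ii)] a map $T:U\to U\cup\{\bot\}$ with $\sum_{v\in U}\big(f_S(v)-g(T(v))\big)^2\le20\delta|U|$, where $g(\bot)=0$.
\end{itemize}
\end{lemma}

The sum in (ii) carries no degree weights. Hence $f_S$ is close to a known subspace in the norm that measures balance, and we can search that subspace.

\begin{lemma}\label{lem:enumerate}
Given a map $T$ as in (ii), one can find a $b$-balanced cut of $U$ of weight $O(B)$ in $2^{O(\dim W)}\cdot\tO(m_U)$ time, with high probability.
\end{lemma}

The first algorithm returns $\mathsf{Split}(V)$, described in Algorithm~\ref{alg:split}, with $W$ from Lemma~\ref{lem:subspace} and $\theta=\lambda$.

\begin{algorithm}[h]
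\DontPrintSemicolon
\KwData{a non-empty set $U\subseteq V$, a subspace $W$, a parameter $\theta$}
\KwResult{an \HC\ tree of $G[U]$}
\lIf{$|U|=1$}{\Return a leaf}
Start a list of cuts with an arbitrary bisection of $U$\;
\lIf{$G[U]$ has a $1/10$-balanced cut of weight $0$}{add it to the list}
\For{every $B=2^iw_{\min}\le4\vol(V)$ with $i\ge0$, repeating $O(\log n)$ times}{
Run Lemma~\ref{lem:dichotomy}\;
\lIf{it returns a map $T$}{run Lemma~\ref{lem:enumerate} on $T$}\label{line:finish}
Add the cuts found to the list\;
}
Let $(R,U\setminus R)$ be the lightest $b$-balanced cut in the list\;
\Return the tree with subtrees $\mathsf{Split}(R)$ and $\mathsf{Split}(U\setminus R)$\;
\caption{$\mathsf{Split}(U)$}\label{alg:split}
\end{algorithm}

\subsubsection{Proof of Theorem~\ref{thm:main1}}

The four lemmas are proved in Appendix~\ref{app:first}. Fix a node $U$. If every component of $G[U]$ has at most $0.9|U|$ vertices, then adding components in decreasing order of size gives a $1/10$-balanced cut of weight $0$. Otherwise $\sep(U)\ge w_{\min}$. Taking $g=0$ shows that $\sep(U)\le2\vol(V)$, so one of the $O(\log n)$ values of $B$ lies in $[\sep(U),2\sep(U)]$. By Lemmas~\ref{lem:dichotomy} and~\ref{lem:enumerate}, with high probability every node $U$ is split by a $b$-balanced cut of weight $O(1/\sqrt\lambda)\cdot\sep(U)$.

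Applying Lemma~\ref{lem:subspace} to each coordinate of $F^*$ gives $\lambda\cdot\err_W(F^*)\le6\En(F^*)\le24\,\OPT_G$. By Lemma~\ref{lem:recursion}, the tree is $O(1/\sqrt\lambda)$-approximate.

The tree has depth $O(\log n)$, and the nodes at one depth are disjoint. Hence $\sum_Um_U=\tO(m)$, and by (A2) the running time is $2^{O(k)}\cdot\tO(m)$. The cost of such a tree can be evaluated in $\tO(m)$ time, so we can repeat the algorithm $O(\log n)$ times and keep the cheapest tree. \qed

\subsection{The Second Algorithm}

Since $\lambda_n\ge1$, a version of Theorem~\ref{thm:main1} with running time polynomial in $k$ would give a constant ratio on all graphs, which is hard~\cite{CC17}. Our second result shows that a loss of $\sqrt{\log(2k)}$ is enough.

\begin{theorem}\label{thm:main2}
There is a randomised algorithm that, given any weighted graph $G$ and $1\le k<n$, runs in $k^{O(1)}\cdot\tO(m)$ time and with high probability returns an \HC\ tree $\tree$ with
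\[
\COST_G(\tree)=O\Big(\sqrt{\log(2k)/\lambda_{k+1}}\Big)\cdot\OPT_G .
\]
\end{theorem}

We make two changes to the first algorithm. The first is to replace the eigenspace by a partition. This rests on the following inequality, which holds for every embedding of $G$ and needs no eigengap.

\begin{lemma}\label{lem:kmeans}
For every $F:V\to\R^q$ there is a partition $\Cc$ of $V$ into $O(k)$ parts such that
\[
\err_\Cc(F)=O\big(\log(2k)/\lambda\big)\cdot\En(F).
\]
\end{lemma}

We need such a partition for the unknown map $F^*$, so we compute a short list of partitions that serves all maps.

\begin{lemma}\label{lem:list}
In $k^{O(1)}\cdot\tO(m/\lambda)$ time one can compute $O(k^2)$ partitions of $V$, each into $O(k)$ parts, that satisfy the following with probability at least $0.8$. For every map $F$ from $V$ to a Euclidean space, some partition $\Cc$ in the list has $\err_\Cc(F)=O(\log(2k)/\lambda)\cdot\En(F)$.
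\end{lemma}

The second change is in Line~\ref{line:finish}. If $W$ is the space of a partition, then $g\circ T$ is constant on each of a few known classes, and we can avoid enumerating their labels.

\begin{lemma}\label{lem:classes}
Let $c:U\to[K]$ be given, where $2\le K=O(n)$. Suppose there is $\sigma\in\{\pm1\}^K$ with $\sigma_{c(v)}=f_S(v)$ for all but $20\delta|U|$ vertices $v\in U$. Then one can find a $b$-balanced cut of $U$ of weight $O(B\sqrt{\log K})$ in $K^{O(1)}\cdot\tO(m_U)$ time, with high probability.
\end{lemma}

The fraction of exceptional vertices here is a constant that does not shrink with $K$. This is why the two logarithmic losses add instead of multiplying. The three lemmas are proved in Appendix~\ref{app:second}.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Put $\theta=\lambda/\log(2k)$. For every partition $\Cc$ from Lemma~\ref{lem:list}, run $\mathsf{Split}(V)$ with the space $W$ of $\Cc$, and with Line~\ref{line:finish} changed as follows. Let $c(v)$ be the part of $\Cc$ that contains $T(v)$, with $\bot$ as one more class, and run Lemma~\ref{lem:classes} with $K=|\Cc|+1$. If $T$ satisfies (ii), the hypothesis of that lemma holds when $\sigma$ is the sign of $g$ on each class (with $\operatorname{sign}0=1$), since each disagreement contributes at least $1$ to the sum in (ii).

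As before, with high probability each node $U$ is split by a $b$-balanced cut of weight at most $\alpha\cdot\sep(U)$, where now
\[
\alpha=O\big(1/\sqrt\theta+\sqrt{\log K}\big)=O\big(\sqrt{\log(2k)/\lambda}\big).
\]
For one of the partitions, $\theta\cdot\err_\Cc(F^*)=O(\OPT_G)$, and its tree is $O(\alpha)$-approximate by Lemma~\ref{lem:recursion}. We repeat $O(\log n)$ times and return the cheapest tree. The running time is $k^{O(1)}\cdot\tO(m)$.
\end{proof}

\begin{corollary}\label{cor:allk}
For every fixed $\varepsilon\in(0,1)$, there is a randomised $O(m^{1+\varepsilon})$-time algorithm that, given only $G$, with high probability returns an \HC\ tree with approximation ratio
\[
O\Big(\varepsilon^{-1}\cdot\min_{1\le k<n}\sqrt{\log(2k)/\lambda_{k+1}}\Big).
\]
\end{corollary}

\begin{proof}
Let $C\ge1$ be the exponent of $k$ in Theorem~\ref{thm:main2}. Run that algorithm for all powers of two $k\le n^{\varepsilon/(2C)}$. Also build a tree by applying Lemma~\ref{lem:general}(b) recursively with $\varepsilon/2$; by Lemma~\ref{lem:recursion} with $\theta=0$, it is $O(\sqrt{(\log n)/\varepsilon})$-approximate. Return the cheapest tree. Let $k^*$ attain the minimum. If $2k^*\le n^{\varepsilon/(2C)}$, we have tried some $k\in[k^*,2k^*]$. Otherwise $\log n=O(\log(2k^*)/\varepsilon)$, and the last tree suffices because $\lambda_{k^*+1}\le2$.
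\end{proof}

\section{Lower Bound}

\begin{theorem}\label{thm:hard}
Assume the Small Set Expansion Hypothesis. There is an absolute constant $c>0$ such that, for every sufficiently small constant $\lambda>0$, it is \textsf{NP}-hard to approximate $\OPT_G$ within a factor $c/\sqrt\lambda$ on graphs with $\lambda_2\ge\lambda$.
\end{theorem}

As $\lambda_{k+1}\ge\lambda_2$, the ratio in Theorem~\ref{thm:main1} is optimal for every fixed $k$. Like \cite{CC17}, we start from a theorem of Raghavendra, Steurer and Tulsiani. We then add a light complete graph to lift the spectrum.

\begin{proof}
Let $\varepsilon=2\lambda$ and $q=\lceil1/\varepsilon\rceil$. View a weighted graph on $N$ vertices as a symmetric probability distribution $p$ on ordered pairs, with marginal $\mu>0$. By \cite[Theorem~3.5]{RST12}, under the hypothesis it is \textsf{NP}-hard to distinguish the following cases:
\begin{itemize}
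\item[\textsc{Yes}:] there is a partition $S_1,\dots,S_q$ with $\mu(S_i)=1/q$ and $p(S_i\times\overline{S_i})\le2\varepsilon/q$ for all $i$;
\item[\textsc{No}:] $p(S\times\overline S)=\Omega(\sqrt\varepsilon)$ for every $S$ with $1/5\le\mu(S)\le4/5$.
\end{itemize}
Replace each vertex $v$ by $n_v=\lceil100qN\mu(v)\rceil$ copies, and let $n=\sum_vn_v$. Then $\sum_v|n_v/n-\mu(v)|\le1/(50q)$. Join any two distinct copies, of $u$ and $v$ say, with weight $p(u,v)/(n_un_v)+\varepsilon/n^2$. In the resulting graph $G$ all degrees are at most $2/n$. So for any $f$ with unweighted mean $\bar f$,
\[
\En(f)\ge\frac\varepsilon n\sum_x(f(x)-\bar f)^2\ge\frac\varepsilon2\|f-\bar f\|_D^2,
\]
and hence $\lambda_2\ge\lambda$.

In the \textsc{Yes} case, take a tree in which the copies of each $S_i$ form a node. These nodes have size at most $2n/q$, the edges between them have weight at most $2\varepsilon$, and the total edge weight is at most $1$. Thus $\OPT_G\le4\varepsilon n$.

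In the \textsc{No} case, every tree has a node $X$ with $n/3\le|X|\le2n/3$, and costs at least $(n/3)\,w(X,\overline X)$. Let $x_v$ be the fraction of the copies of $v$ that lie in $X$, so that $\sum_v\mu(v)x_v\in[0.3,0.7]$. Then
\[
w(X,\overline X)\ge\omega:=\sum_{u,v}p(u,v)\,x_u(1-x_v)\ge\frac12\sum_u\mu(u)\min\{x_u,1-x_u\},
\]
where the last step uses the symmetry of $p$. If $\omega<1/20$, the set $S=\{v:x_v\ge1/2\}$ therefore has $\mu(S)\in[1/5,4/5]$, and $\omega\ge p(S\times\overline S)/4$. In either case $\omega=\Omega(\sqrt\varepsilon)$, so $\OPT_G=\Omega(\sqrt\varepsilon\,n)$.
\end{proof}

\appendix

\section{Additional Background}

This section justifies the two standing assumptions, and records two tools for the second algorithm.

\subsection{The Standing Assumptions}\label{app:assume}

The following lemma gives (A1), at the price of increasing $k$ by at most one.

\begin{lemma}
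In linear time one can construct a graph $G'$ on $V$, with at most $m+n$ edges, that satisfies (A1) and has the following properties. Every $\alpha$-approximate tree of $G'$ is $2\alpha$-approximate for $G$. Moreover, $\lambda_{k'+1}(G')\ge\lambda_{k+1}(G)/3$ for $1\le k<n$, where $k'=\min\{k+1,n-1\}$.
\end{lemma}

\begin{proof}
Let $\omega=w_{\max}/n^2$ and fix a vertex $v_0$. Delete the edges lighter than $\omega/n$, and then add weight $\omega$ between $v_0$ and every other vertex. The cost of any tree changes by at most $n^2\omega=w_{\max}\le\OPT_G/2$, which proves the claim about trees. The new weights lie in $[w_{\max}/n^3,2w_{\max}]$, and the new degrees are at most $2nw_{\max}$.

Let $Q(f)=\omega\sum_v(f(v)-f(v_0))^2$, and mark the quantities of $G'$ by primes. We have $\En'(f)\ge Q(f)\ge\|f-f(v_0)\|_{D'}^2/(2n^3)$, which gives the bound on $\lambda_2$ in (A1). The deleted edges contribute at most $(\omega/n)\sum_{\{u,v\}}(f(u)-f(v))^2\le Q(f)$ to $\En(f)$, so $\En'(f)\ge\En(f)$.

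Now let $\lambda_{k+1}>0$. If $f(v_0)=0$ and $f$ is $D$-orthogonal to the first $k$ eigenfunctions of $G$, then
\[
\|f\|_{D'}^2\le\|f\|_D^2+Q(f)\le(1/\lambda_{k+1}+1)\,\En'(f)\le3\,\En'(f)/\lambda_{k+1}.
\]
These are $k+1$ linear conditions, so the Courant--Fischer theorem proves the last claim for $k+2\le n$. For $k=n-1$ use $\lambda_n(G')\ge1$.
\end{proof}

For (A2), let $\alpha_0=\log^{O(1)}n$ be the ratio in Lemma~\ref{lem:general}(a). Applying that lemma recursively takes $\tO(m)$ time, and gives an $O(\alpha_0)$-approximate tree by Lemma~\ref{lem:recursion} with $\theta=0$. This proves both theorems when $\lambda_{k+1}\le2\alpha_0^{-2}$. Otherwise some power of two $\lambda\in[\alpha_0^{-2},1]$ satisfies $\lambda_{k+1}/2\le\lambda\le\lambda_{k+1}$. We try all these values and return the cheapest tree found. Here and elsewhere, a subroutine that is run with a wrong guess is stopped at its stated time bound.

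\subsection{Clustering and the Relaxation Method}

\begin{lemma}[\cite{ADK09}]\label{lem:adk}
Given $n$ weighted points in $\R^q$ and an integer $K$, adaptive sampling finds in $\tO(nKq)$ time, with high probability, a partition into $O(K)$ parts whose cost is $O(1)$ times the optimal $K$-means cost.
\end{lemma}

The next lemma is the classical relaxation method~\cite{MS54}, applied to symmetric matrices with the Frobenius norm.

\begin{lemma}\label{lem:relax}
Start with $X=0$. In each round, receive a half-space at distance at least $\rho$ from $X$, project $X$ onto it, and then project $X$ onto the positive semidefinite cone. If all the half-spaces contain a matrix $X^*\succeq0$, then there are at most $\|X^*\|_F^2/\rho^2$ rounds.
\end{lemma}

\begin{proof}
The first projection decreases $\|X-X^*\|_F^2$ by at least $\rho^2$, and the second does not increase it.
\end{proof}

\section{Omitted Details of Proof of Theorem~\ref{thm:main1}}\label{app:first}

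We prove the four lemmas in the order in which they were stated. Whenever a node $U$ is fixed, we write $N=|U|$.

\subsection{Proof of Lemma~\ref{lem:subspace}}

We use randomised subspace iteration; see \cite{HMT11}. All norms on $\R^V$ in this proof are $\|\cdot\|_D$. Let $P=(I+D^{-1}A)/2$, whose eigenvalues are $1-\lambda_i/2\in[0,1]$. Let the columns of $\Xi:\R^k\to\R^V$ be independent standard Gaussian vectors for this norm. Define $W$ as the span of the constant function and the columns of $P^s\Xi$, where $s=\lceil C(\log n)/\lambda\rceil$ for a large constant $C$.

Let $\Xi_1$ be the $k\times k$ matrix of the coordinates of $\Xi$ along the first $k$ eigenfunctions. Its entries are independent standard Gaussians. With probability at least $0.99$, each of its columns is at distance at least $1/(100k)$ from the span of the others. Also $\E\|\Xi\|_F^2=nk$. So with probability at least $0.9$, both $\|\Xi_1^{-1}\|$ and $\|\Xi\|$ are at most $n^{O(1)}$.

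Write $f=\bar f+h+r$, where $\bar f$ is constant, $h$ is the component with eigenvalues in $(0,\lambda/2]$, and $r$ is the rest. Then $\|r\|^2\le2\En(f)/\lambda$ and $\En(h)\le\En(f)$, and $\|h\|^2\le2n^3\En(f)$ by (A1). The function $h$ lies in the span of the first $k$ eigenfunctions. Hence there is $a\in\R^k$ with $\|a\|\le\|\Xi_1^{-1}\|(1-\lambda/4)^{-s}\|h\|$ such that $P^s\Xi a=h+e$, where $e$ lies in the span of the other eigenfunctions. Since $1-\lambda/2\le(1-\lambda/4)^2$,
\[
\|e\|\le(1-\lambda/2)^s\|\Xi\|\,\|a\|\le(1-\lambda/4)^s\,n^{O(1)}\|h\|\le\sqrt{\En(f)}.
\]
Take $g=\bar f+h+e\in W$. Then $\|f-g\|^2\le2\|r\|^2+2\|e\|^2\le6\En(f)/\lambda$, and $\En(g)=\En(h)+\En(e)\le3\En(f)$. \qed

\subsection{Proof of Lemma~\ref{lem:recursion}}

As in \cite{CC17}, we cut an optimal tree into levels. For $j\ge0$ with $2^j\le n$, let $\mathcal P_j$ be the partition of $V$ into the maximal nodes of this tree of size at most $2^j$. Let $w_j(U)$ be the weight of the edges of $G[U]$ that cross $\mathcal P_j$. An edge crosses $\mathcal P_j$ exactly when the lowest common ancestor of its ends has size greater than $2^j$. Therefore $\sum_j2^jw_j(V)\le2\,\OPT_G$.

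Let $F^*$ have one coordinate $2^{j/2}\mathbf 1_P$ for every $j$ and every $P\in\mathcal P_j$. Then $\En(F^*)=2\sum_j2^jw_j(V)\le4\,\OPT_G$. Let $g_P$ be the $D$-orthogonal projection of $\mathbf 1_P$ onto $W$, and put
\[
e_j(U)=\sum_{v\in U}\sum_{P\in\mathcal P_j}d_v\big(\mathbf 1_P(v)-g_P(v)\big)^2 .
\]
Then $\err_W(F^*)=\sum_j2^je_j(V)$.

Consider a set $U$ with $2^{j+1}\le|U|<2^{j+2}$. Choose independent uniform signs $s_P$ for $P\in\mathcal P_j$, and let $f=\sum_Ps_P\mathbf 1_P$ and $g=\sum_Ps_Pg_P$. The restriction of $f$ to $U$ defines a cut, and for this cut and $g$ the expression in \eqref{eq:sep} has expectation $w_j(U)/2+\theta e_j(U)$. Moreover,
\[
\E\Big(\sum_{v\in U}f(v)\Big)^2=\sum_P|P\cap U|^2\le|U|^2/2 .
\]
By Markov's inequality, $|\sum_{v\in U}f(v)|\le0.8|U|$ with probability at least $7/32>1/5$, and in that case the cut is $1/10$-balanced. Hence $\sep(U)\le5\big(w_j(U)+\theta e_j(U)\big)$.

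Since all cuts of $\tree$ are $b$-balanced, each vertex and each edge lies in $O(1/b)=O(1)$ nodes of $\tree$ with size in $[2^{j+1},2^{j+2})$. Summing over the nodes gives
\[
\COST_G(\tree)\le\alpha\sum_U|U|\,\sep(U)=O(\alpha)\sum_j2^j\big(w_j(V)+\theta e_j(V)\big),
\]
which is the claimed bound. \qed

\subsection{Proof of Lemma~\ref{lem:dichotomy}}

We first transfer Lemma~\ref{lem:osv} to weighted graphs in which balance is measured by counting vertices.

\begin{lemma}\label{lem:cheeger}
There is an absolute constant $b_0>0$ with the following property. Suppose $G[R]$ has total edge weight at most $\Lambda$ and a $1/20$-balanced cut of weight at most $B\le\Lambda$. Given $B$ and $\Lambda$, one can find a $b_0$-balanced cut of $R$ of weight $O(\sqrt{B\Lambda})$ in $\tO(m_R\Lambda/B)$ time, with high probability.
\end{lemma}

\begin{proof}
We may assume that $\gamma=B/\Lambda$ is below a small absolute constant, since otherwise any bisection will do. Let $\omega=B/m_R$ and $q=2\Lambda/\omega$. Form an unweighted graph $H$ as follows. Replace each edge $e$ by $\lceil w_e/\omega\rceil$ paths of length two, and add $|R|-1$ further such paths to make the graph connected. This uses at most $\Lambda/\omega+m_R\le q$ paths. Then attach $p=\lceil Cq/|R|\rceil$ pendant leaves to every vertex of $R$, where $C$ is a large constant. We have $Cq\le p|R|\le(C+1)q$ and $2p|R|\le\vol(H)\le2p|R|+4q\le4p|R|$.

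The promised cut extends to a cut of $H$ with at most $B/\omega+m_R=\gamma q$ edges, whose sides have volume at least $p|R|/10\ge\vol(H)/40$. Its conductance is at most $10\gamma/C<\gamma$. So Lemma~\ref{lem:osv} finds a cut of $H$ with $z=O(\sqrt\gamma)\,p|R|$ edges, whose sides have volume at least $2b_1p|R|$. Its restriction to $R$ has weight at most $\omega z=O(\sqrt{B\Lambda})$.

A side that contains $x$ vertices of $R$ has volume at most $2px+4q+z$. Therefore $x\ge\big(b_1-2/C-O(\sqrt\gamma)\big)|R|\ge b_1|R|/2$.
\end{proof}

Now let $\kappa=B/(\delta\sqrt\theta N)$, and apply Lemma~\ref{lem:flow} with $\src(v)=\kappa$ and $\snk(v)=\sqrt\theta\,d_v$. By (F3) and (F1),
\begin{equation}\label{eq:cut}
\kappa|U\setminus R|+w(R,U\setminus R)+\sqrt\theta\,\vol(R)\le(1+\delta)|M|\le2\kappa N=\frac{2B}{\delta\sqrt\theta}.
\end{equation}

\emph{Case 1: $\delta N\le|R|\le0.95N$.} The cut $(R,U\setminus R)$ satisfies (i).

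\emph{Case 2: $|R|>0.95N$.} By \eqref{eq:cut}, $\vol(R)\le\Lambda:=2B/(\delta\theta)$. The cut $S$ restricts to a $1/20$-balanced cut of $R$ of weight at most $B$. Lemma~\ref{lem:cheeger} gives a $b_0$-balanced cut $(R',R\setminus R')$ of weight $O(B/\sqrt\theta)$. Using \eqref{eq:cut} for the edges that leave $R$, we see that $(R',U\setminus R')$ satisfies (i).

\emph{Case 3: $|R|<\delta N$.} By \eqref{eq:cut}, $|M|\ge(1-2\delta)\kappa N$. For each $v$, set $T(v)=u$ with probability $M(v,u)/\kappa$, and $T(v)=\bot$ with the remaining probability. Using (F2) and then the column bound in (F1),
\begin{align*}
\E\sum_{v\in U}\big(f_S(v)-g(T(v))\big)^2
&\le2\delta N+\frac2\kappa\sum_{v,u}M(v,u)\Big[\big(f_S(v)-f_S(u)\big)^2+\big(f_S(u)-g(u)\big)^2\Big]\\
&\le2\delta N+\frac1\kappa\Big[8\,w(S,U\setminus S)+2\sqrt\theta\sum_{u\in U}d_u\big(f_S(u)-g(u)\big)^2\Big]\\
&\le2\delta N+\frac{8B}{\kappa\sqrt\theta}=10\delta N .
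\end{align*}
By Markov's inequality, $T$ satisfies (ii) with probability at least $1/2$. \qed

\subsection{Proof of Lemma~\ref{lem:enumerate}}

We combine subspace enumeration~\cite{ABS15} with flow-based improvement~\cite{AL08}. Give $\R^U$ the unweighted Euclidean norm. The subspace $W_T=\{g'\circ T:g'\in W\}$ has dimension $q\le\dim W$. The projection $h$ of $f_S$ onto it satisfies $\|h\|\le\sqrt N$ and $\|f_S-h\|^2\le20\delta N$; in particular $q\ge1$.

In an orthonormal basis of $W_T$, enumerate the points of the grid $\sqrt{\delta N/q}\cdot\mathbb Z^q$ of norm at most $2\sqrt N$. By comparing volumes, there are $2^{O(q)}$ of them. For each such point $h'$, let $A=\{v:h'(v)>0\}$, and apply Lemma~\ref{lem:flow} with $\src=\kappa\mathbf 1_A$ and $\snk=\kappa\mathbf 1_{U\setminus A}$, where $\kappa=B/(\delta N)$.

One grid point has $\|h-h'\|^2\le\delta N$, and for this point $|A\triangle S|\le\|f_S-h'\|^2\le42\delta N$. If $M(u,v)>0$, then $S$ separates $u$ from $v$, or one of them lies in $A\triangle S$. Thus $|M|\le B+\kappa|A\triangle S|\le43B$ by (F1) and (F2). Now (F3) gives
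\[
\kappa|A\triangle R|+w(R,U\setminus R)\le86B .
\]
Hence $|R\triangle S|\le128\delta N\le N/20$, and $R$ is a $1/20$-balanced cut of weight $O(B)$. \qed

\section{Omitted Details of Proof of Theorem~\ref{thm:main2}}\label{app:second}

We first prove the clustering inequality, then make it algorithmic, and finally give the chaining argument.

\subsection{Proof of Lemma~\ref{lem:kmeans}}

We choose centres with the radii of Mettu and Plaxton~\cite{MP03}, and bound their cost by a local-to-global argument in the spirit of \cite{BRS11}. We may assume $\En(F)>0$. Put
\[
\rho(u,v)=\|F(u)-F(v)\|,\qquad t=4\ln(64\sqrt k),\qquad z=\frac{t\,\En(F)}{k\lambda}.
\]
Define $r_v>0$ by the equation $\sum_ud_u\,(r_v-\rho(u,v))_+^2=z$, and let $Q=\sum_vd_vr_v^2$. Comparing the equations for two vertices, and keeping only the nearby terms of one equation, gives respectively
\begin{equation}\label{eq:radii}
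|r_u-r_v|\le\rho(u,v)\qquad\text{and}\qquad\vol\{u:\rho(u,v)\le r_v/2\}\le4z/r_v^2 .
\end{equation}

\emph{Step 1: Choosing the centres.} Scan the vertices in increasing order of $r_v$, and make $v$ a centre if $\rho(v,v')\ge r_v+r_{v'}$ for all earlier centres $v'$. Every vertex $v$ is within distance $2r_v$ of a centre, so assigning it to its nearest centre gives $\err_\Cc(F)\le4Q$. The balls $\{u:\rho(u,v)<r_v\}$ around the centres are disjoint. Since $r_u\ge r_v-\rho(u,v)$, each of them contributes at least $z$ to $Q$. Hence there are at most $Q/z$ centres, and it suffices to show that $Q=O(kz)$.

\emph{Step 2: Lifting the embedding.} For $j\in\mathbb Z$, let $h_j(r)$ be the distance from $r$ to the complement of the interval $(2^j,2^{j+2})$. Each $h_j$ is $1$-Lipschitz and at most $\min\{r,2^{j+1}\}$, and for each $r>0$ at most two of them are non-zero. For $r\in[2^j,2^{j+1})$ we have $h_j(r)+h_{j-1}(r)=\min\{2r-\frac32 2^j,\,2^j\}\ge r/2$. Therefore $r^2/8\le\sum_jh_j(r)^2\le2r^2$.

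The Gaussian kernel is positive semidefinite, so there are unit vectors $\psi_j(v)$ with $\ip{\psi_j(u)}{\psi_j(v)}=\exp(-t\rho(u,v)^2/4^j)$. They satisfy $\|\psi_j(u)-\psi_j(v)\|\le\sqrt{2t}\,\rho(u,v)/2^j$. Define
\[
\Psi(v)=\bigoplus_jh_j(r_v)\,\psi_j(v).
\]
At most four blocks of $\Psi(u)-\Psi(v)$ are non-zero, and by \eqref{eq:radii} each has norm at most $(1+2\sqrt{2t})\rho(u,v)$. Hence $\En(\Psi)=O(t)\,\En(F)=O(\lambda kz)$. Since $h_j(r_v)>0$ implies $2^j<r_v$, we also have
\begin{equation}\label{eq:kernel}
0\le\ip{\Psi(u)}{\Psi(v)}\le2r_ur_v\exp\big(-t\rho(u,v)^2/r_v^2\big).
\end{equation}

\emph{Step 3: Using the spectrum.} Let $\Gamma_{uv}=\sqrt{d_ud_v}\,\ip{\Psi(u)}{\Psi(v)}$, so that $\Gamma\succeq0$ and $\tr\Gamma\ge Q/8$. The pairs with $\rho(u,v)\le r_v/2$ have $r_u\le3r_v/2$, and by \eqref{eq:radii} and \eqref{eq:kernel} they contribute at most $36zQ$ to $\|\Gamma\|_F^2$. By \eqref{eq:kernel}, the other pairs contribute at most $4e^{-t/2}Q^2$. By the choice of $t$,
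\[
\sqrt k\,\|\Gamma\|_F\le6\sqrt{kzQ}+Q/32 .
\]
Let $\Pi$ be the projection onto the first $k$ eigenvectors of $\mathcal L$. Then $\mathcal L\succeq\lambda(I-\Pi)$ and $\tr(\Pi\Gamma)\le\sqrt k\,\|\Gamma\|_F$, so
\[
O(kz)\ge\frac{\En(\Psi)}{\lambda}=\frac{\tr(\mathcal L\Gamma)}{\lambda}\ge\frac Q8-6\sqrt{kzQ}-\frac Q{32}.
\]
It follows that $Q=O(kz)$. \qed

\subsection{Proof of Lemma~\ref{lem:list}}

Compute $W$ by Lemma~\ref{lem:subspace}. Let $\Phi:V\to\R^q$, with $q\le k$, have as coordinates an $\En$-orthonormal basis of $W$ modulo the constants. (If $q=0$, the trivial partition suffices.) For a partition $\Cc$, let $\bar\Phi(v)$ be the degree-weighted mean of $\Phi$ over the part of $v$, and put
\[
A_\Cc=\sum_vd_v\big(\Phi(v)-\bar\Phi(v)\big)\big(\Phi(v)-\bar\Phi(v)\big)^{\!\top}.
\]
For any matrix $Z$ with $q$ columns, $\En(Z\Phi)=\tr(Z^\top Z)$ and $\err_\Cc(Z\Phi)=\ip{A_\Cc}{Z^\top Z}$.

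Run the iteration of Lemma~\ref{lem:relax} on $q\times q$ matrices for $q^2+1$ rounds, with the following half-spaces. If $\tr X>2$, use $\{X':\tr X'\le1\}$. Otherwise the map $(X+I/q)^{1/2}\Phi$ has energy at most $3$. By Lemmas~\ref{lem:kmeans} and~\ref{lem:adk}, we find with high probability a partition $\Cc$ into $O(k)$ parts with
\[
\ip{A_\Cc}{X+I/q}\le L,\qquad\text{where }L=C\log(2k)/\lambda
\]
for an absolute constant $C$. Add $\Cc$ to the list, and use $\{X':\ip{A_\Cc}{X'}\ge2L\}$; if $A_\Cc=0$, stop. Since $\ip{A_\Cc}{X}\le L$ and $\|A_\Cc\|_F\le\tr A_\Cc\le qL$, both kinds of half-space are at distance at least $1/q$ from $X$.

Let $X^*\succeq0$ have trace $1$, so that $\|X^*\|_F\le1$. By Lemma~\ref{lem:relax}, it cannot lie in all the half-spaces. Hence $\ip{A_\Cc}{X^*}<2L$ for some $\Cc$ in the list. By scaling, for every $Z$ some $\Cc$ in the list has $\err_\Cc(Z\Phi)\le2L\,\En(Z\Phi)$.

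Finally, given $F$, apply Lemma~\ref{lem:subspace} to each coordinate. This gives $F'=Z\Phi+\text{const}$ with $\|F-F'\|_D^2\le6\En(F)/\lambda$ and $\En(F')\le3\En(F)$. For the corresponding $\Cc$,
\[
\err_\Cc(F)\le2\|F-F'\|_D^2+2\,\err_\Cc(F')=O(L)\cdot\En(F).\tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:classes}}

We follow the flow-based primal-dual scheme of \cite{AK16,She09}, but keep one vector per class. The chaining argument is that of \cite{ARV09}, in the form with expected Gaussian maxima given in \cite{BS16}. For a related local form of that argument, see \cite{CNR25}. Fix
\[
\beta=\tfrac1{800},\qquad\tau=\tfrac1{16},\qquad\nu=\tfrac{\beta}{64},\qquad\eta=\tfrac{\tau\nu}2,\qquad\ell=\lceil\sqrt{\ln K}\rceil,\qquad\kappa=\frac{B\ell}{\delta N}.
\]
Our choice of $\delta$ ensures that $84\delta/\nu\le\eta^2/2$.

We run the iteration of Lemma~\ref{lem:relax} on $K\times K$ matrices, with $X^*=\sigma\sigma^\top$. We show that each round, with high probability, either finds the required cut, or finds a half-space that contains $X^*$ and is at distance $\Omega(1)$ from $X$. Since $\|X^*\|_F=K$, the cut is then found within $O(K^2)$ rounds.

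Write $X$ as the Gram matrix of $K$ vectors in $\R^K$, and let $y_v$ be the vector of the class $c(v)$. For a distribution $\mathcal D$ on pairs $(u,v)$ of vertices, let $L_{\mathcal D}=\E\,(e_{c(u)}-e_{c(v)})(e_{c(u)}-e_{c(v)})^\top$. Then
\[
\|L_{\mathcal D}\|_F\le2,\qquad\ip{L_{\mathcal D}}X=\E\|y_u-y_v\|^2,\qquad\ip{L_{\mathcal D}}{X^*}=4\Pr[\sigma_{c(u)}\ne\sigma_{c(v)}].
\]
If some $X_{aa}>2$, use the half-space $\{X':X'_{aa}\le1\}$. Next let $\mathcal U$ be the uniform distribution on $U\times U$. The cut defined by $\sigma\circ c$ is $1/20$-balanced, so $\ip{L_{\mathcal U}}{X^*}\ge0.38$. If $\ip{L_{\mathcal U}}X<1/3$, use the half-space $\{X':\ip{L_{\mathcal U}}{X'}\ge0.38\}$. In the remaining case $\|y_u-y_v\|^2\le8$ for all pairs and the average is at least $1/3$. So at least a $1/96$ fraction of the pairs are \emph{far}, meaning that $\|y_u-y_v\|\ge1/2$.

\medskip\emph{Step 1: Sampling directions.} For $\xi\in\R^K$, order $U$ by $\ip\xi{y_v}$, and let $A_\xi$ and $A'_\xi$ be the first and the last $\lceil\beta N\rceil$ vertices. These sets are disjoint. Call $\xi$ \emph{good} if $\ip\xi{y_v-y_u}\ge\tau$ for all $u\in A_\xi$ and $v\in A'_\xi$.

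If $\xi$ is not good, then all but $2\beta N$ vertices project into an interval of length less than $\tau$. As $4\beta<1/192$, at least half of the far pairs then have $|\ip\xi{y_u-y_v}|<\tau$. For a standard Gaussian $\xi$, a given far pair has this property with probability at most $2\tau=1/8$. By Markov's inequality, $\xi$ is good with probability at least $3/4$.

Sample $J=\lceil C(K+\log n)\rceil$ independent standard Gaussian vectors $\xi_1,\dots,\xi_J$, where $C$ is a large constant. With high probability, at least half of them are good. We need one more property. Consider the at most $K2^K$ functions of the form $Z(\xi)=\max_{v\in Y}\ip\xi{y_v-y_u}$, where $u\in Y\subseteq U$ and $\|y_v-y_u\|\le\eta$ for all $v\in Y$. With high probability, all of them satisfy, for both signs,
\begin{equation}\label{eq:conc}
\frac1J\sum_{j=1}^J\big|Z(\pm\xi_j)-\E Z\big|\le2\eta .
\end{equation}
Indeed, $Z$ is $\eta$-Lipschitz, so its variance is at most $\eta^2$ by the Gaussian Poincar\'e inequality. The left side of \eqref{eq:conc} thus has mean at most $\eta$, and it is an $(\eta/\sqrt J)$-Lipschitz function of $(\xi_1,\dots,\xi_J)$. By Gaussian concentration it exceeds $2\eta$ with probability at most $e^{-J/2}$, and we take a union bound.

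\medskip\emph{Step 2: Routing flows.} For each good $\xi_j$, apply Lemma~\ref{lem:flow} with $\src=\kappa\mathbf 1_{A_{\xi_j}}$ and $\snk=\kappa\mathbf 1_{A'_{\xi_j}}$. If $|M|<\kappa\beta N/4$, then (F3) shows that $R$ misses at most $\beta N/2$ vertices of $A_{\xi_j}$, contains at most $\beta N/2$ vertices of $A'_{\xi_j}$, and has weight at most $\kappa\beta N/2=O(B\sqrt{\log K})$. In that case we return the $\beta/2$-balanced cut $R$.

Otherwise put $M_j=M/\kappa$, and put $M_j=0$ when $\xi_j$ is not good. Let $H$ be the undirected multigraph on $U$ with an edge $\{u,v\}$ of capacity $M_j(u,v)/J$ for every non-zero entry of every $M_j$. The total capacity of $H$ is at least $\beta N/8=8\nu N$. By (F1), the capacity at each vertex is at most $1$. By (F2), the edges of $H$ cut by $S$ have capacity at most $B/\kappa=\delta N/\ell$.

\medskip\emph{Step 3: Packing walks.} Call a walk in $H$ \emph{stretched} if it has at most $\ell$ edges and its ends satisfy $\|y_u-y_v\|>\eta$. We pack stretched walks fractionally. The packing must respect the edge capacities, counting multiplicities, and each vertex may be an end of walks of total value at most $1/\ell$. We compute a maximal packing, in which every stretched walk has a saturated edge or a saturated end.

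To do so, treat each pair of classes in turn, and run a depth-first search on the states (vertex, number of edges used), discarding dead ends permanently. Each augmentation takes $O(\ell)$ time and saturates an edge or a vertex. The total time is $O(K^2\ell Jm_U)$.

We claim that the packing has value $\phi\ge\nu N/\ell$. Suppose not. The saturated edges then have total capacity at most $\ell\phi<\nu N$, and there are at most $2\ell\phi<2\nu N$ saturated vertices. Delete the saturated edges and all edges at saturated vertices. The remaining graph $H'$ has capacity at least $4\nu N$ and contains no stretched walk. Let $M'_j$ be the part of $M_j$ that remains, and let $p(u)\le1$ be the capacity of $H'$ at $u$.

For $0\le t\le\ell$, let $Z_t(u,\xi)$ be the maximum of $\ip\xi{y_v-y_u}$ over the vertices $v$ within $t$ edges of $u$ in $H'$. Since $H'$ has no stretched walk, $Z_t(u,\cdot)$ is one of the functions in \eqref{eq:conc}. Let $z_t(u)$ be its mean for a fresh Gaussian vector. It is the expected maximum of at most $K$ centred Gaussians of variance at most $\eta^2$. Hence $z_0(u)=0$ and $0\le z_\ell(u)\le\eta\sqrt{2\ln K}$.

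If $M'_j(u,v)>0$ and $t<\ell$, then $u$ and $v$ are adjacent in $H'$ and $\ip{\xi_j}{y_v-y_u}\ge\tau$. Therefore
\[
Z_{t+1}(u,\xi_j)\ge Z_t(v,\xi_j)+\tau\qquad\text{and}\qquad Z_{t+1}(v,-\xi_j)\ge Z_t(u,-\xi_j)+\tau .
\]
Add these two inequalities, multiply by $M'_j(u,v)/J$, and sum over $j$, $u$ and $v$. The rows and columns of $M'_j$ sum to at most $1$. So by \eqref{eq:conc}, replacing any one of the four $Z$-terms by its mean changes the sum by at most $2\eta N$. We obtain
\[
\sum_up(u)\big(z_{t+1}(u)-z_t(u)\big)\ge2\tau\cdot4\nu N-8\eta N=8\eta N .
\]
Summing over $t<\ell$ gives $8\eta N\ell\le\eta N\sqrt{2\ln K}$. This contradicts the choice of $\ell$, and proves the claim.

\medskip\emph{Step 4: The half-space.} Let $\mathcal D$ be the distribution of the two ends of a walk drawn from the packing. By construction $\ip{L_{\mathcal D}}X\ge\eta^2$. On the other hand, if $\sigma\circ c$ separates the ends of a walk, then the walk uses an edge cut by $S$, or one of its ends is among the at most $20\delta N$ exceptional vertices. Such walks have total value at most $\delta N/\ell+20\delta N/\ell$. Hence
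\[
\ip{L_{\mathcal D}}{X^*}\le\frac{4\cdot21\,\delta N/\ell}{\phi}\le\frac{84\delta}{\nu}\le\frac{\eta^2}2 .
\]
So the half-space $\{X':\ip{L_{\mathcal D}}{X'}\le\eta^2/2\}$ contains $X^*$, and its distance from $X$ is at least $\eta^2/4$. Each round takes $K^{O(1)}\cdot\tO(m_U)$ time, which completes the proof. \qed

\end{document}
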